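\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\br{{\bf r}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The dual Krein--Rutman theorem\\ for homogeneous order-preserving maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a bounded homogeneous order-preserving map on a generating cone
of a Banach space has an eigenfunctional for its cone spectral radius whenever
this radius is positive and some power of the map is compact. No order bound
is needed. The result fails for cones that are only total, and it fails for
compact perturbations of linear contractions. Among finite-dimensional cones
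and cones of Banach lattices, the polyhedral cones are exactly those on which
continuous eigenfunctionals always exist. We show that the cone spectral
radius decides the stability of the extinction state on polyhedral cones and
for primitive two-sex models with a Lipschitz mating function, and we give a
two-sex model in which it does not.
\end{abstract}

\section{Introduction}

A square matrix with nonnegative entries has a right and a left Perron vector.
The Krein--Rutman theorem \cite{KrRu} carries both over to compact positive
linear maps: a positive spectral radius comes with a positive eigenvector and
with a positive eigenfunctional. In a population model, the first is the
stable distribution and the second is the reproductive value. Models with two
sexes lead to maps that are homogeneous but not additive. It has long been
known that the first half of the theorem survives the loss of additivity.
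This paper is about the second half.

\subsection{Cones}

Let $X$ be a real normed space. A {\em cone} is a closed convex set
$X_+\ne\{0\}$ with $\R_+X_+\subseteq X_+$ and $X_+\cap(-X_+)=\{0\}$. We write
$x\le y$ for $y-x\in X_+$. The cone is {\em generating} if $X_+-X_+=X$, and
{\em total} if $X_+-X_+$ is dense. It is {\em normal} if $\|x\|\le c\|y\|$ for
some fixed $c$ whenever $0\le x\le y$. It is {\em polyhedral} if it consists
of the nonnegative combinations of finitely many vectors. We set
\[
U_+=\{x\in X_+;\ \|x\|\le1\}.
\]

\subsection{Homogeneous maps and their cone spectral radius}

A map $B$ on $X_+$ is {\em homogeneous} if $B(\alpha x)=\alpha Bx$ for
$\alpha\ge0$, and {\em order-preserving} if $x\le y$ implies $Bx\le By$. A
homogeneous map is {\em bounded} if $\|B\|_+=\sup_{x\in U_+}\|Bx\|$ is finite.
It is {\em compact} if $B(U_+)$ has compact closure; continuity is not part of
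this definition.

Throughout, $B:X_+\to X_+$ is homogeneous, order-preserving and bounded. Its
{\em cone spectral radius} is
\[
\br=\br_+(B)=\lim_{n\to\infty}\|B^n\|_+^{1/n}.
\]
The eigenvector half of the Krein--Rutman theorem reads as follows.

\begin{theorem}[{\cite[Thm.2.1]{Nus81}, \cite{LeNu}}]\label{KR}
Let $X$ be a Banach space, $B$ compact and continuous, and $\br>0$. Then
$Bv=\br v$ for some $v\in X_+$, $v\ne0$.
\end{theorem}

Mallet-Paret and Nussbaum \cite{MPNu} relax the compactness. Their results
cover $B=A+C$, where $A$ is linear and positive with $\|A\|<\br$ and $C$ is
compact, continuous, homogeneous and order-preserving. Maps of this form arise
when adults survive to reproduce again.

\subsection{Eigenfunctionals}

\begin{definition}
An {\em eigenfunctional} of $B$ is a nonzero, homogeneous, order-preserving,
bounded map $\phi:X_+\to\R_+$ with $\phi\circ B=\br\phi$.
\end{definition}

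Such functionals occur as reproductive values in work of Samuelson \cite{Sam}.
Thieme \cite[Sec.6]{Thi13} asks when they exist. He constructs them for maps
with a {\em uniformly order bounded} power, that is, $B^mx\le\|x\|u$ for some
$m\in\N$, some $u\in X_+$ and all $x\in X_+$, under various additional
hypotheses. His proof leaves their continuity undecided. The subject and its
uses in persistence theory are developed further in \cite{Thi16,Thi24}. To our
knowledge, the existence results for general nonadditive maps rest on an order
bound, a hypothesis that the linear theorem does not have. Our main result is
the following.

\begin{theorem}\label{main}
Let $X$ be a Banach space.
\begin{itemize}
\item[(a)] If $X_+$ is generating, some power of $B$ is compact, and $\br>0$,
then $B$ has an eigenfunctional.
\item[(b)] In (a), compactness cannot be relaxed to $B=A+C$ as above, even on
$\ell^1$ or $L^1(0,1)$. Nor can ``generating'' be relaxed to ``total'', even
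if $B$ is additive, continuous and compact on a normal cone.
\item[(c)] Let $X$ be finite-dimensional or a Banach lattice. Then every
compact continuous $B$ with $\br>0$ has a continuous eigenfunctional if and
only if $X_+$ is polyhedral.
\end{itemize}
\end{theorem}

The three parts are proved in Sections \ref{sec:exist}, \ref{sec:none} and
\ref{sec:cont}. The maps in (b) have eigenvectors for $\br$, so the two halves
of the Krein--Rutman theorem have different ranges of validity. Part (c) may
be compared with the theorem of Lemmens and Nussbaum \cite{LeNu} that, in
finite dimensions, the polyhedral cones are those on which every continuous
$B$ has only finitely many eigenvalues. Section \ref{sec:cont} also has a
positive result in infinite dimensions: primitive maps that satisfy a
condition of Lu and Zhang \cite{LuZh} have continuous, strictly positive
eigenfunctionals.

The motivation of \cite{Thi13} is that $\br$ should separate extinction from
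persistence when $B$ is the first-order approximation at $0$ of a population
map $F$. Jin and Thieme \cite{JiTh} prove results of this kind, with
instability obtained from approximation in the sense of the order,
$F(x)\ge(1-\epsilon)Bx$ near $0$. In Section \ref{sec:stab} we use continuous
functionals to prove the principle of linearized stability and instability
under the usual hypothesis $\|F(x)-Bx\|=o(\|x\|)$. It holds on every
polyhedral cone and for the primitive maps just mentioned. Section
\ref{sec:app} applies this to the two-sex model of \cite{Thi13}. There we also
exhibit an instance of that model with $\br\ge2$ in which a higher-order term
drives every population to extinction.

\section{More about cones}

\subsection{The monotone half-norm and compact sets}

Define $\psi(x)=\inf\{\|y\|;\ y\ge x\}$ for $x\in X$. This functional is
sublinear, order-preserving and continuous, and $\psi(x)\le\|x\|$. It is
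positive on $X_+\setminus\{0\}$, and it is equivalent to the norm on $X_+$ if
the cone is normal \cite[Prop.2.3]{Thi13}. By the Hahn--Banach theorem, for
each $x$ there is a positive linear functional $x^*$ with $\|x^*\|\le1$ and
$x^*x=\psi(x)$.

\begin{lemma}\label{ehrling}
Let $T:X_+\to X_+$ be homogeneous and compact. Let $\theta:X_+\to\R_+$ be
homogeneous, continuous, and positive on $X_+\setminus\{0\}$. For each
$\epsilon>0$ there is some $c$ with $\|Tx\|\le\epsilon\|x\|+c\,\theta(Tx)$ for
all $x\in X_+$.
\end{lemma}

\begin{proof}
On the compact set $\{y\in\overline{T(U_+)};\ \|y\|\ge\epsilon\}$, the
quotient $\|y\|/\theta(y)$ is bounded.
\end{proof}

The next fact is classical.

\begin{lemma}\label{subseq}
If $X$ is a Banach space and $X_+$ is generating, every convergent sequence in
$X_+$ has a subsequence that is bounded above in the order.
\end{lemma}

\begin{proof}
By the Krein--\v{S}mulian theorem \cite{AlTo}, there is some $c$ such that
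each $x\in X$ satisfies $x\le z$ for some $z\in X_+$ with $\|z\|\le c\|x\|$.
Pass to a subsequence with $\|y_n-y\|\le2^{-n}$ and choose such a $z_n$ for
$y_n-y$. Then $y_n\le y+\sum_kz_k$ for all $n$.
\end{proof}

\subsection{Faces of finite-dimensional cones}

In this subsection $\dim X<\infty$. A {\em face} is a convex set
$G\subseteq X_+$ with $0\in G$ and $\R_+G\subseteq G$ such that
$0\le x\le y\in G$ implies $x\in G$. Faces are closed. The smallest face
containing $x$ is
\[
G(x)=\{y\in X_+;\ y\le cx\text{ for some }c>0\},
\]
and $x$ lies in its relative interior. One-dimensional faces are called
{\em extreme rays}. A polyhedral cone has finitely many faces, and every other
cone has infinitely many extreme rays.

\begin{lemma}[cf.\ \cite{GKR,BNS}]\label{lsc}
On a polyhedral cone, every homogeneous order-preserving functional
$\phi:X_+\to\R_+$ is lower semicontinuous.
\end{lemma}

\begin{proof}
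Let $x_n\to x$ in $X_+$ and $0<\lambda<1$. The cone is given by finitely many
linear inequalities, and $x_n-\lambda x$ satisfies each of them for large $n$.
So $\phi(x_n)\ge\lambda\phi(x)$ for large $n$.
\end{proof}

\begin{lemma}\label{face}
Every face $G$ is the zero set of a continuous, homogeneous, order-preserving
functional $p_G:X_+\to\R_+$.
\end{lemma}

\begin{proof}
A nonnegative, homogeneous, concave functional is superadditive and therefore
order-preserving. We construct a concave $p_G$ by downward induction on
$\dim G$, starting from $p_{X_+}=0$.

Let $G\ne X_+$ and let $G'$ be a face of least dimension that strictly
contains $G$. Take a linear functional $l$ that is nonnegative on $G'$, is not
identically zero there, and vanishes at a relative interior point of $G$. Its
zero set in $G'$ is a proper face of $G'$ containing $G$, so it equals $G$.
Let $l_0$ be linear and positive on $X_+\setminus\{0\}$. By compactness of the
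unit sphere, there are positive numbers $c_j\to\infty$ with
$l+l_0/j+c_jp_{G'}\ge0$ on $X_+$. Set
\[
\omega=\inf_{j\in\N}\,(l_0/j+c_jp_{G'}),\qquad p_G=p_{G'}+l+\omega .
\]
The functional $\omega$ is concave, nonnegative and upper semicontinuous. It
vanishes on $G'$ and so is continuous at the points of $G'$. Near any other
point it is the minimum of finitely many continuous functions. Finally,
$p_G\ge p_{G'}$ on $X_+$ and $p_G=l$ on $G'$, so $p_G$ has zero set $G$.
\end{proof}

\section{Eigenfunctionals for maps with a compact power}\label{sec:exist}

\begin{definition}
$B$ is {\em order compact} if, for every sequence $(x_n)$ in $U_+$, some
subsequence of $(Bx_n)$ is bounded above in the order.
\end{definition}

Uniformly order bounded maps are order compact. By Lemma \ref{subseq}, so are
compact maps on generating cones of Banach spaces.

\begin{theorem}\label{exist}
Let $\br>0$ and assume one of the following.
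\begin{itemize}
\item[(a)] $X$ is a Banach space, $X_+$ is generating, and a power of $B$ is
compact.
\item[(b)] $X_+$ is normal and a power of $B$ is order compact.
\end{itemize}
Then $B$ has an eigenfunctional $\phi$ that is subadditive if $B$ is
subadditive and superadditive if $B$ is superadditive.
\end{theorem}

Continuity of $B$ is not assumed. Part (b) contains
\cite[Thms.6.5, 6.6]{Thi13}. As in \cite[Prop.6.1]{Thi13}, we pass to a limit
of normalized resolvents. Steps 1 and 2 below show that the resolvent blows up
at $\br$. This was shown by Bonsall \cite{Bon} for additive maps and in
\cite{Thi13} for superadditive ones.

\begin{proof}
We may assume $\br=1$. In both cases there are $m\in\N$ and $c>0$ such that
$B^m$ is order compact and
\begin{equation}\label{LY}
\|B^mx\|\le\tfrac12\|x\|+c\,\psi(B^mx),\qquad x\in X_+ .
\end{equation}
This follows from Lemma \ref{ehrling} in case (a) and from normality in case
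(b). Let $\beta_n=\|\psi\circ B^n\|_+$.

{\em Step 1: $\beta_n\ge1$ for all $n\in\N$.} If $y\ge x\ge0$, then
$\psi(B^nx)\le\psi(B^ny)\le\beta_n\|y\|$. Hence
$\psi(B^nx)\le\beta_n\psi(x)$ and $\beta_{n+k}\le\beta_n\beta_k$. If some
$\beta_n<1$, there are $c'$ and $s\in(2^{-1/m},1)$ with $\beta_k\le c's^k$ for
all $k$. By (\ref{LY}), the numbers $\alpha_k=s^{-k}\|B^k\|_+$ satisfy
$\alpha_{k+m}\le\frac12s^{-m}\alpha_k+cc'$. So they are bounded, which
contradicts $\br=1$.

{\em Step 2: the number
\[
M=\sup\Big\{\psi\Big(\sum_{k=0}^nB^kx\Big);\ n\in\N,\ x\in U_+\Big\}
\]
is infinite.} Suppose not. Given $x\in U_+$ and $n$, choose
$y\ge\sum_{k=0}^nB^kx$ with $\|y\|\le M+1$. For $0\le j\le n$ we have
$y\ge B^{n-j}x$ and hence $B^jy\ge B^nx$. Thus
\[
(n+1)\psi(B^nx)\le\psi\Big(\sum_{j=0}^nB^jy\Big)\le M(M+1).
\]
So $\beta_n\to0$, contrary to Step 1.

{\em Step 3: passage to the limit.} By Step 2, there are positive linear
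functionals $x_n^*$ with $\|x_n^*\|\le1$ and numbers $\lambda_n\in(1,1+1/n)$
such that
\[
\theta_n=\sum_{k=0}^\infty\lambda_n^{-k}\,x_n^*\circ B^k
\]
satisfies $n\le\|\theta_n\|_+<\infty$. Set $\phi_n=\theta_n/\|\theta_n\|_+$.
Since $\theta_n\circ B=\lambda_n(\theta_n-x_n^*)$, we have
$\|\phi_n\circ B-\phi_n\|_+\to0$. As $B$ is bounded, also
$\|\phi_n\circ B^m-\phi_n\|_+\to0$.

Choose $y_n\in U_+$ with $\phi_n(y_n)\to1$. After passing to a subsequence,
$B^my_n\le w$ for some $w\in X_+$ and all $n$. Then
$\phi_n(w)\ge\phi_n(B^my_n)\to1$. Let $\phi$ be the pointwise limit of this
subsequence along a free ultrafilter. It is homogeneous and order-preserving,
$\|\phi\|_+\le1$, $\phi\circ B=\phi$, and $\phi(w)\ge1$. Subadditivity and
superadditivity pass from $B$ to $B^k$, to $\theta_n$, and to $\phi$.
\end{proof}

Once an eigenfunctional is known to exist, there is a canonical one.

\begin{proposition}\label{Phi}
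Let $\br>0$ and define
\[
\Phi(x)=\inf\{\br^{n-m}\|y\|;\ y\in X_+,\ m,n\in\Z_+,\ B^mx\le B^ny\}.
\]
Then $B$ has an eigenfunctional if and only if $\Phi\ne0$. In that case $\Phi$
is the largest eigenfunctional of norm at most $1$.
\end{proposition}

\begin{proof}
Clearly $\Phi$ is homogeneous and order-preserving, and $\Phi(x)\le\|x\|$. An
admissible pair $(m,n)$ can be replaced by $(m+1,n+1)$, so the infimum may be
restricted to $m\ge1$. This gives $\Phi(Bx)=\br\Phi(x)$. If $\phi$ is an
eigenfunctional and $B^mx\le B^ny$, then $\br^m\phi(x)\le\br^n\phi(y)$. Hence
$\phi\le\|\phi\|_+\Phi$.
\end{proof}

\section{Maps with eigenvectors but no eigenfunctionals}\label{sec:none}

\subsection{A compact perturbation of a linear contraction}

\begin{theorem}\label{AC}
Let $X=\ell^1$ or $X=L^1(0,1)$. There are a positive linear map $A$ with
$\|A\|\le1/2$ and a compact, continuous, homogeneous, order-preserving,
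uniformly order bounded map $C:X_+\to X_+$ such that $B=A+C$ has $\br=1$ and a
nonzero fixed point, but no eigenfunctional.
\end{theorem}

In the construction, a component $b$ can grow faster than any given sequence
of order $o(t^{1/3})$, from arbitrarily small initial data. No orbit attains
the order $t^{1/3}$ itself. As a result, every orbit is overtaken by the orbit
of an arbitrarily small vector.

\begin{proof}
We realize $\ell^1$ as the space of all $x=(a,b,w,z)$ with $a,b\in\R$,
$w=(w_p)_{p\ge1}$, $z=(z_j)_{j\ge1}$ and finite norm
\[
\|x\|=|a|+|b|+\sum_p2^{-p}|w_p|+\|z\|_1 .
\]
For $x\ge0$ put $\hat w_p=\min\{w_p,a/p\}$ and define $Bx=(a',b',w',z')$ by
\begin{align*}
a'&=a+b,&
b'&=\max\Big\{b,\ \sup_{p\ge1}p^{1/3}\min\{\hat w_p,\,2^p\|z\|_1\}\Big\},\\
w_1'&=b,&
w_{p+1}'&=\max\{\hat w_p,\ b/(p+1)\},\qquad z_j'=z_{j+1}/2 .
\end{align*}
Let $Ax=(0,0,0,z')$ and $Cx=(a',b',w',0)$. Both maps are homogeneous and
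order-preserving. Every coordinate of $Cx$ is at most $a+b$, so $C$ is
uniformly order bounded. The $p$th term of the supremum is at most
$ap^{-2/3}$, so all coordinates of $C$ are continuous. Order intervals in
$\ell^1$ are compact, and hence $C$ is compact and continuous. The point
$(1,0,0,0)$ is fixed by $B$.

{\em Step 1: upper bound.} Let $x\in U_+$. Write
$B^tx=(a(t),b(t),w(t),z(t))$ and $\tau(t)=\sum_{j>t}z_j(0)$. Then
$\|z(t)\|_1=2^{-t}\tau(t)$ and $1\ge\tau(t)\to0$. For $0\le\tau\le1$ let
\[
\omega(\tau)=\sup_{d\in\N}\min\{d^{-1/3},\ d^{1/3}2^d\tau\}.
\]
Then $\tau\le\omega(\tau)\le1$, and $\omega(\tau)\to0$ as $\tau\to0$. We claim
that
\begin{equation}\label{upper}
b(t+1)\le\max\{b(t),\ (t+1)^{1/3}\omega(\tau(t))\},\qquad t\ge0 .
\end{equation}
By induction we may assume $b(s)\le(s+1)^{1/3}$ for $s\le t$. In the supremum
defining $b(t+1)$, a term with $p\le t$ is at most $t^{1/3}\tau(t)$. For
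$p=t+d$ with $d\ge1$, we follow the recursion for $w$ back to time $0$ and use
$\hat w_d(0)\le1/d$. This gives
\[
\hat w_{t+d}(t)\le\max\Big\{\frac1d,\ \max_{0\le s<t}\frac{b(s)}{d+s+1}\Big\}
\le d^{-2/3}.
\]
Since $t+d\le(t+1)d$, the corresponding term is at most
\[
(t+1)^{1/3}d^{1/3}\min\{d^{-2/3},2^d\tau(t)\}\le(t+1)^{1/3}\omega(\tau(t)).
\]
This proves (\ref{upper}), and therefore $b(t)=o(t^{1/3})$. The bound
$b(t)\le(t+1)^{1/3}$ also shows that $\|B^t\|_+$ grows at most polynomially.
In view of the fixed point, $\br=1$.

{\em Step 2: lower bound.} Keep $x$ fixed and let $\epsilon>0$. By Step 1,
there is a nonincreasing sequence $\sigma(t)\to0$ with $\sigma(0)\le\epsilon$
such that
\[
t^{1/3}\sigma(t)\ge b(t+1)+t^{1/6}\qquad\text{for all large }t .
\]
Let $y=(\epsilon,\epsilon,0,(\sigma(j-1)-\sigma(j))_{j\ge1})$, so that
$\|y\|\le3\epsilon$. We mark the components of $B^ty$ by a tilde. Then
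$\|\tilde z(t)\|_1=2^{-t}\sigma(t)$ and $\tilde a(t)\ge\epsilon(t+1)$. By
induction, $\min\{\tilde w_t(t),\tilde a(t)/t\}\ge\epsilon$ for $t\ge1$. The
term $p=t$ of the supremum now gives $\tilde b(t+1)\ge t^{1/3}\sigma(t)$.
Hence $\tilde b(t)\to\infty$, and there is some $t_0$ with
$\tilde b(t)\ge b(t)$ for $t\ge t_0$.

{\em Step 3: comparison.} Choose $T\in\N$ with
$\tilde b(T-1)\ge\max\{1,b(t_0)\}$. Both $b$ and $\tilde b$ are nondecreasing,
so $\tilde b(T+t)\ge b(t)$ for all $t\ge0$. Moreover,
\[
\tilde a(T)\ge1\ge a(0),\qquad
\min\{\tilde w_p(T),\tilde a(T)/p\}\ge1/p\ge\hat w_p(0),\quad p\ge1 .
\]
The recursions for $a$ and $w$ do not involve $z$. By induction,
$\tilde a(T+t)\ge a(t)$ and $\tilde w(T+t)\ge w(t)$ for all $t\ge1$.

It remains to dominate $z$. Choose $m\in\N$ with $2^T\tau(m)\le\epsilon$. For
each $j>m$, add $2^Tz_j(0)$ to the $z$-coordinate of $y$ with index $j+T$.
The resulting vector $y'\ge y$ has norm at most $4\epsilon$, and the
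$z$-component of $B^{m+T}y'$ is at least $z(m)$. Hence
$B^mx\le B^{m+T}y'$ and $\Phi(x)\le4\epsilon$. So $\Phi=0$, and Proposition
\ref{Phi} applies.

For $L^1(0,1)$, let $J:\ell^1\to L^1$ be the isometry given by a sequence of
normalized indicator functions of disjoint intervals. Integration over these
intervals gives a positive contraction $P$ with $PJ=I$. The map $JBP$ has the
stated properties, because an eigenfunctional $\phi$ of $JBP$ would give the
eigenfunctional $\phi\circ J$ of $B$.
\end{proof}

\subsection{An additive compact map on a cone of measures}

Let $S$ be a compact metric space. Let $X$ be the completion of the space of
finite signed Borel measures on $S$ under the {\em flat norm}
\[
\|\mu\|=\sup\Big\{\int f\,d\mu;\ |f|\le1,\ \mathrm{Lip}(f)\le1\Big\},
\]
and let $X_+$ consist of the nonnegative measures. On $X_+$ we have
$\|\mu\|=\mu(S)$, and norm convergence is weak convergence of measures
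\cite{Dud}. So $U_+$ is compact, and $X_+$ is a total normal cone.

\begin{theorem}\label{measure}
For a suitable countable compact metric space $S$, there is an additive,
continuous, compact map $B:X_+\to X_+$ with $\br=1$ and a nonzero fixed point,
but no eigenfunctional.
\end{theorem}

The linear Krein--Rutman theorem does not apply, since compactness is asserted
only on the cone. The space $S$ is a variant of the Schreier family.

\begin{proof}
Let $S$ consist of all sets $E\subseteq\Z_+$ whose gaps between consecutive
elements strictly decrease from left to right. All such sets are finite, and
every finite cardinality occurs. A violation of the condition is visible in a
finite initial segment, so $S$ is closed in $\{0,1\}^{\Z_+}$. The shift
$TE=(E-1)\cap\Z_+$ maps $S$ continuously into itself. Let $g(E)=2$ if $0\in E$
and $g(E)=1$ otherwise, and set
\[
B\mu=\sum_{E\in S}g(E)\,\mu(\{E\})\,\delta_{TE}.
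\]
This map is additive and continuous, hence compact, and
$B\delta_\emptyset=\delta_\emptyset$. If $E\in S$ has $k$ elements below $n$,
then $k(k-1)/2<n$. So $\|B^n\|_+\le2^{1+\sqrt{2n}}$ and $\br=1$.

For each $E\in S$, $B^n\delta_E=2^{|E|}\delta_\emptyset$ for large $n$. Given
$\mu\in X_+$ and $\epsilon>0$, write $\mu=\mu_1+\mu_2$ with $\mu_1,\mu_2\ge0$,
$\mu_1$ finitely supported, and $\|\mu_2\|\le\epsilon$. There is some $c\ge0$
with $B^n\mu_1=c\,\delta_\emptyset$ for large $n$. Choose $E\in S$ with
$c\,2^{-|E|}\le\epsilon$ and put $\nu=c\,2^{-|E|}\delta_E+\mu_2$. Then
$B^n\nu=B^n\mu$ for large $n$, so $\Phi(\mu)\le2\epsilon$. Thus $\Phi=0$.
\end{proof}

\section{Continuous eigenfunctionals}\label{sec:cont}

\subsection{Finite-dimensional cones}

The regularization in the next proof is the one that Burbanks, Nussbaum and
Sparrow \cite{BNS} use to extend maps to the boundary of a cone.

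\begin{theorem}\label{poly}
Let $\dim X<\infty$, $B$ continuous, and $\br>0$. Then $B$ has an upper
semicontinuous eigenfunctional. If $X_+$ is polyhedral, this eigenfunctional
is continuous.
\end{theorem}

\begin{proof}
Let $u$ be a relative interior point of $X_+$. Since $Bu\le cu$ for some $c$,
the faces $G(B^nu)$ decrease. So there is some $N$ such that $w=B^Nu$
satisfies $G(Bw)=G(w)=:G$. Then $B^N(X_+)\subseteq G$, $B(G)\subseteq G$, and
$Bw\ge\delta w$ for some $\delta>0$.

Theorem \ref{exist} (b) provides an eigenfunctional $\phi$. Define
\[
\phi^*(x)=\inf_{\epsilon>0}\phi(x+\epsilon w),\qquad x\in G .
\]
This functional is homogeneous and order-preserving. Since $w$ is a relative
interior point of $G$, we have $y\le x+\epsilon w$ for all $y\in G$ close to
$x$. Hence $\phi^*$ is upper semicontinuous.

Let $x\in G$ and $0<\eta<1$. By continuity, $B(x+\epsilon w)\le Bx+\eta w$ for
small $\epsilon$. It follows that $\br\phi^*(x)\le\phi^*(Bx)$. On the other
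hand, $B(x+\epsilon w)$ dominates both $Bx$ and $\epsilon\delta w$. So it
dominates $(1-\eta)Bx+\eta\epsilon\delta w$, which gives
$\br\phi^*(x)\ge(1-\eta)\phi^*(Bx)$. Thus $\phi^*\circ B=\br\phi^*$ on $G$.

Now $\phi^*\circ B^N\ge\br^N\phi$ is an upper semicontinuous eigenfunctional.
The last assertion follows from Lemma \ref{lsc}.
\end{proof}

\begin{theorem}\label{nonpoly}
Let $\dim X<\infty$ and let $X_+$ not be polyhedral. Then there is a
continuous, homogeneous, order-preserving map $B:X_+\to X_+$ with $\br=1$ that
has no continuous eigenfunctional.
\end{theorem}

We arrange that two sequences with the same limit have different fates. Orbits
that start on the first tend to $0$, while orbits that start on the second
reach a fixed interior point. Since the cone need not have suprema, we define
$B$ by integration over levels, in the manner of a Choquet integral.

\begin{proof}
{\em Step 1: two sequences.} We may assume $X=X_+-X_+$. Fix an interior point
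$e$ and set $\|x\|_e=\min\{t\ge0;\ x\le te\}$ for $x\in X_+$. This functional
is continuous and order-preserving, and $\Sigma=\{x\in X_+;\ \|x\|_e=1\}$ is
compact. There are distinct points $x_n\in\Sigma$ that span extreme rays and
converge to some $v\in\Sigma$.

Points of $G(v)$ close to $v$ lie in the relative interior of $G(v)$. Such a
point spans an extreme ray only if $G(v)$ is that ray. After passing to a
subsequence, we can therefore assume
\[
x_n\notin G(v),\qquad x_n\le v+e/n,\qquad n\in\N .
\]
Put
\[
y_n=(1-1/n)x_n,\qquad w_n=v+(e-v)/n,\qquad w_\infty=v .
\]
For $n\in\N$, $w_n$ is an interior point of $X_+$ and lies in $\Sigma$.
Further,
\begin{equation}\label{chain}
e=w_1\ge w_2\ge\dots\ge w_\infty,\qquad w_n\ge y_n .
\end{equation}
The last inequality holds because
$w_n-y_n=(1-1/n)(v-x_n)+e/n\ge e/n^2$.

By Lemma \ref{face}, there are continuous, homogeneous, order-preserving
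functionals $p$ and $p_n$ with zero sets $G(v)$ and $\R_+x_n$. The compact set
\[
V_n=\{x\in\Sigma;\ M_np_n(x)\le1\}
\]
shrinks to $\{x_n\}$ as $M_n\to\infty$. Choose $M_n>0$ so large that the sets
$V_n$ are pairwise disjoint, have diameter at most $1/n$, and meet neither
$G(v)$ nor the line segment from $v$ to $e$. Then choose
$0<N_1<N_2<\dots\to\infty$ with
\begin{equation}\label{Nn}
N_np\ge1\qquad\text{on }V_n\cup\{w_{n+1}\}.
\end{equation}

{\em Step 2: the map.} For $x\in X_+$ and $0<t<\|x\|_e$, define
\[
W(x,t)=
\begin{cases}
y_n&\text{if }M_np_n(x)<t\text{ for some }n\quad\text{(first kind)},\\
w_{k(x,t)}&\text{otherwise}\quad\text{(second kind)},
\end{cases}
\]
where $k(x,t)=\min\{k\in\N;\ N_kp(x)\ge t\}$ and $\min\emptyset=\infty$. For a
pair of the first kind, $x/\|x\|_e\in V_n$, so $n$ is unique. Put $W(x,t)=0$
for $t\ge\|x\|_e$. Then $0\le W\le e$, and $W(x,\cdot)$ is measurable. Set
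\[
Bx=\int_0^\infty W(x,t)\,dt .
\]
Since $W(\alpha x,\alpha t)=W(x,t)$ for $\alpha>0$, $B$ is homogeneous. Also
$0\le Bx\le\|x\|_e\,e$.

{\em Step 3: $B$ preserves the order.} Let $x\le x'$ and $0<t<\|x\|_e$. We
show that $W(x,t)\le W(x',t)$. If $(x',t)$ is of the first kind, then so is
$(x,t)$, with the same $n$. If both pairs are of the second kind, then
$k(x',t)\le k(x,t)$ and (\ref{chain}) applies. In the remaining case, $(x,t)$
is of the first kind with some index $n$, and $(x',t)$ is of the second kind.
By (\ref{Nn}),
\[
N_np(x')\ge N_np(x)\ge\|x\|_e>t .
\]
So $k(x',t)\le n$ and $W(x',t)\ge w_n\ge y_n=W(x,t)$.

{\em Step 4: $B$ is continuous.} Let $x^j\to x$. By dominated convergence, it
suffices to prove $W(x^j,t)\to W(x,t)$ for every $t>0$ different from the
countably many numbers $\|x\|_e$, $M_np_n(x)$, $N_kp(x)$. This is clear if
$t>\|x\|_e$ or if $(x,t)$ is of the first kind. So let $t<\|x\|_e$ and
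$M_np_n(x)>t$ for all $n$.

We have $k(x^j,t)\to k(x,t)$ in $\N\cup\{\infty\}$. This settles those $j$ for
which $(x^j,t)$ is of the second kind. Consider a subsequence of the first
kind, with indices $n_j$. Each index occurs only finitely often, so
$n_j\to\infty$. Since $x^j/\|x^j\|_e\in V_{n_j}$, we get $x/\|x\|_e=v$. Hence
$p(x)=0$ and $W(x,t)=v=\lim_jy_{n_j}$.

{\em Step 5: conclusion.} By construction, $Bx_n=(1-1/n)x_n$. For $0<t<1$, the
pair $(w_{n+1},t)$ is of the second kind, and $k(w_{n+1},t)\le n$ by
(\ref{Nn}). So $Bw_{n+1}\ge w_n$. In particular $e\ge Be\ge Bw_2\ge e$, and
$\br=1$.

Suppose that $\phi$ is a continuous eigenfunctional. Then $\phi(x_n)=0$ for
all $n$, and so $\phi(v)=0$. But
\[
\phi(e)=\phi(w_1)\le\phi(w_2)\le\dots\longrightarrow\phi(v).
\]
Thus $\phi(e)=0$ and $\phi=0$, a contradiction.
\end{proof}

\subsection{Banach lattices}

The cone of a finite-dimensional Banach lattice is polyhedral. The next result
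therefore completes the proof of Theorem \ref{main} (c). A similar truncated
shift appears in \cite[Ex.6.1]{LuZh}.

\begin{proposition}
On the cone of every infinite-dimensional Banach lattice, there is a compact,
continuous, homogeneous, order-preserving map $B$ with $\br=1$ that has no
lower semicontinuous eigenfunctional.
\end{proposition}

\begin{proof}
Choose pairwise disjoint $y_k\ge0$ with $0<\|y_k\|\le2^{-k}$. The vector $y_k$
is not in the closed ideal generated by the others. Passing to the quotient by
this ideal, we find positive functionals $g_k\in X^*$ with
$g_k(y_j)=\delta_{jk}$. Set
\[
Bx=\sum_{k\ge1}\min\{g_1(x),g_{k+1}(x)\}\,y_k,\qquad
v_n=\sum_{k\le n}y_k,\qquad v=\lim_nv_n .
\]
The series converges uniformly on $U_+$, so $B$ is compact and continuous. We
have $Bv=v$ and $Bx\le g_1(x)v$, so $\br=1$. Also $Bv_n=v_{n-1}$, with
$v_0=0$. A lower semicontinuous eigenfunctional $\phi$ would vanish at all
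$v_n$ and hence at $v$. Then $\phi(x)=\phi(Bx)\le g_1(x)\phi(v)=0$ for all
$x$.
\end{proof}

Recall that $v\in X_+$ is {\em quasi-interior} if $\|(y-cv)^+\|\to0$ as
$c\to\infty$ for each $y\in X_+$. Condition (i) below, and the idea of
absorbing a perturbation step by step into multiples of a quasi-interior
point, come from Lu and Zhang \cite[Lemma 5.2]{LuZh}. They use them to
estimate $\br$.

\begin{theorem}\label{prim}
Let $X$ be a Banach lattice, $B$ compact and continuous, and $\br>0$. Assume
the following.
\begin{itemize}
\item[(i)] There is a compact homogeneous map $H:X_+\to X_+$ with
$B(x+z)\le Bx+Hz$ for all $x,z\in X_+$.
\item[(ii)] $B$ is primitive: for each nonzero $x\in X_+$, some $B^nx$ is
quasi-interior.
\end{itemize}
Then $\phi(x)=\limsup_n\br^{-n}\|B^nx\|$ is a continuous eigenfunctional, and
$\phi(x)>0$ for $x\ne0$.
\end{theorem}

\begin{proof}
Let $\br=1$. By Theorem \ref{KR} and (ii), $B$ has a quasi-interior fixed
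point $v$. By Dini's theorem, $\|(y-cv)^+\|\to0$ uniformly for
$y\in\overline{H(U_+)}$. So there is some $c>0$ such that each $z_0\in X_+$
starts a sequence $(z_n)$ in $X_+$ with
\[
Hz_n\le c\|z_n\|v+z_{n+1},\qquad\|z_{n+1}\|\le\|z_n\|/2 .
\]
Let $x,y\in X_+$ with $y\ge tv$ for some $t>0$. Take $z_0=|x-y|$ and put
\[
\kappa_n=\frac ct\sum_{j<n}\|z_j\|\le\kappa:=\frac{2c}t\|x-y\| .
\]
Since $B^{n+1}y\ge tv$, we have
$Hz_n\le(\kappa_{n+1}-\kappa_n)B^{n+1}y+z_{n+1}$. Induction with (i) now gives
\begin{equation}\label{two}
B^nx\le(1+\kappa_n)B^ny+z_n,\qquad(1-\kappa_n)B^ny\le B^nx+z_n,
\end{equation}
the second inequality provided that $\kappa\le1$. The first inequality, with
$y=v$ and $t=1$, shows that $\sup_n\|B^n\|_+<\infty$. As $\phi(v)=\|v\|$, it
follows that $\phi$ is an eigenfunctional. By (\ref{two}),
\begin{equation}\label{lip}
|\phi(x)-\phi(y)|\le\kappa\,\phi(y)\qquad\text{if }\kappa\le1 .
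\end{equation}

Let $x$ be quasi-interior and $0<\epsilon<1$. For $y=x\vee tv$ we have
$\|y-x\|=t\|(v-x/t)^+\|=o(t)$ as $t\to0$. Fix $t$ with
$2c\|x-y\|<\epsilon t$. By (\ref{lip}),
$|\phi(x')-\phi(y)|\le\epsilon\phi(y)$ for all $x'\in X_+$ close to $x$,
including $x'=x$. Hence $\phi(x)\ge(1-\epsilon)\phi(y)>0$ and
\[
|\phi(x')-\phi(x)|\le\frac{2\epsilon}{1-\epsilon}\,\phi(x).
\]
So $\phi$ is positive and continuous at quasi-interior points. By (ii) and
$\phi=\phi\circ B^n$, the same holds at every nonzero point. Continuity at $0$
follows from boundedness.
\end{proof}

\section{The cone spectral radius as a stability threshold}\label{sec:stab}

\begin{lemma}\label{theta}
Let $B$ be continuous and $\br>1$. Assume that $X_+$ is polyhedral or that the
hypotheses of Theorem \ref{prim} hold. Then there are a nonzero continuous
homogeneous functional $\theta:X_+\to\R_+$, some $m\in\N$ with $\br^m\ge4$,
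and some $c>0$ such that
\begin{equation}\label{gap}
\theta(Bx)\ge\br\,\theta(x),\qquad
\|B^mx\|\le\tfrac14\br^m\|x\|+c\,\theta(x),\qquad x\in X_+ .
\end{equation}
\end{lemma}

\begin{proof}
In the situation of Theorem \ref{prim}, take $\theta=\phi$ and apply Lemma
\ref{ehrling} to $B^m$.

Let $X_+$ be polyhedral and $\gamma(x)=\limsup_n\|B^nx\|^{1/n}$. Then
$\gamma(Bx)=\gamma(x)$. Since $G(x)\cap U_+$ is bounded above by a multiple of
$x$, there is some $c_x$ with
\begin{equation}\label{faceest}
\|B^ny\|\le c_x\|y\|\,\|B^nx\|,\qquad y\in G(x),\ n\in\N .
\end{equation}
Hence $Z=\{x\in X_+;\ \gamma(x)<\br\}$ is a finite union of faces and contains
no relative interior point of $X_+$. By Lemma \ref{face}, $Z$ is the zero set
of $p=\min\{p_G;\ G\text{ a face},\ G\subseteq Z\}$. Define
\[
\theta(x)=\inf_{n\ge0}\br^{-n}p(B^nx).
\]
This functional is homogeneous, order-preserving and upper semicontinuous. By
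Lemma \ref{lsc} it is continuous. Clearly $\theta\circ B\ge\br\theta$.

We claim that $\theta(x)>0$ for $x\notin Z$. As there are finitely many faces,
there are $k,q\in\N$ such that $y=B^kx$ satisfies $G(B^qy)=G(y)$. Then $B^q$
maps $G(y)$ into itself. By (\ref{faceest}), its cone spectral radius there is
$\gamma(y)^q=\br^q$. Theorem \ref{KR} gives some $v\ne0$ with $0\le v\le y$
and $B^qv=\br^qv$. The sequence $\br^{-n}B^nv$ is periodic and avoids $Z$, so
$\theta(y)\ge\theta(v)>0$. Since $x,\dots,B^{k-1}x$ also avoid $Z$, the claim
follows.

By (\ref{faceest}), $\|B^mx\|\le\frac18\br^m\|x\|$ for all $x\in Z$ if $m$ is
large. The unit vectors $x\in X_+$ with $\|B^mx\|\ge\frac14\br^m$ then form a
compact set on which $\theta$ is positive. This gives (\ref{gap}).
\end{proof}

\begin{theorem}\label{stab}
Let $B$ be compact and continuous. Let $F:X_+\to X_+$ satisfy $F(0)=0$ and
$\|F(x)-Bx\|=o(\|x\|)$ as $x\to0$.
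\begin{itemize}
\item[(a)] If $\br<1$, the fixed point $0$ of $F$ is locally asymptotically
stable.
\item[(b)] Let $\br>1$. If $X_+$ is polyhedral or the hypotheses of Theorem
\ref{prim} hold, then $0$ is unstable.
\end{itemize}
\end{theorem}

The map $F$ need not preserve the order. Part (a) is routine and is included
for completeness. Part (b) is proved with a Chetaev function.

\begin{proof}
If $T$ is continuous on $X_+$ and $K\subseteq X_+$ is compact, then
$\|Ty'-Ty\|\to0$ as $\|y'-y\|\to0$, uniformly for $y\in K$. We apply this to
$T=B$ and $K=\overline{B^k(U_+)}$ and use homogeneity. By induction,
$F^m(x)=B^mx+o(\|x\|)$ for every $m\in\N$.

(a) Choose $m$ with $\|B^m\|_+<1/2$. Near $0$ we have $\|F^m(x)\|\le\|x\|/2$
and $\|F(x)\|\le(\|B\|_++1)\|x\|$, which implies the assertion.

(b) Take $\theta$, $m$, $c$ from Lemma \ref{theta}. The same argument with
$T=\theta$ gives $\theta(F^m(x))=\theta(B^mx)+o(\|x\|)$. Choose $\epsilon>0$
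such that $\epsilon c\le\br^m/2$ and such that
$V(x)=\theta(x)-\epsilon\|x\|$ is positive somewhere. By (\ref{gap}), there is
some $\eta>0$ such that, for $\|x\|\le\eta$,
\[
V(F^m(x))\ge(\br^m-\epsilon c)\theta(x)-\tfrac14\epsilon\br^m\|x\|-o(\|x\|)
\ge\tfrac12\br^mV(x).
\]
So a positive value of $V$ at least doubles every $m$ steps as long as the
orbit stays in $\eta U_+$. Since $V$ is bounded there, every orbit that starts
with $V>0$ leaves $\eta U_+$. As $V$ is homogeneous, there are such starting
points arbitrarily close to $0$.
\end{proof}

\section{Application to two-sex populations in space}\label{sec:app}

We return to the model of \cite[Sec.8]{Thi13}. Let $\Omega\subseteq\R^d$ be a
Borel set and let $f\in L^1_+(\Omega)$ be the density of newborns. Survival
and dispersal of females ($j=1$) and males ($j=2$) are described by
\[
(K_jf)(\xi)=\int_\Omega k_j(\xi,\eta)f(\eta)\,d\eta,\qquad
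k_j\ge0,\quad\int_\Omega k_j(\xi,\eta)\,d\xi\le1 .
\]
The density of newborns one year later is
\[
(Bf)(\xi)=h\big(\xi,(K_1f)(\xi),(K_2f)(\xi)\big).
\]
The mating function $h:\Omega\times\R_+^2\to\R_+$ is measurable in $\xi$. It
is continuous, homogeneous and order-preserving in the other two variables,
and $h(\cdot,1,1)$ is bounded. Then $Bf\le c(K_1+K_2)f$ for some $c$, and the
superposition operator of $h$ is continuous from $L^1_+\times L^1_+$ to
$L^1_+$ \cite[Sec.8]{Thi13}.

\subsection{Reproductive values without an order bound}

In \cite{Thi13}, $h(\xi,1,1)k_j(\xi,\eta)$ is required to have an integrable
majorant that does not depend on $\eta$. No such majorant is needed below. For
instance, $K_j$ is compact whenever $\Omega$ is bounded and
$k_j(\xi,\eta)=\kappa_j(\xi-\eta)$ with $\kappa_j\in L^1(\R^d)$.

\begin{theorem}
Let $\br>0$.
\begin{itemize}
\item[(a)] If $K_1$ and $K_2$ are weakly compact, then $B$ has an
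eigenfunctional.
\item[(b)] Let $K_1$ and $K_2$ be compact and let $h(\xi,\cdot)$ be Lipschitz
continuous, uniformly in $\xi$. Assume that each nonzero $f\ge0$ has an
iterate $B^nf$ that is positive almost everywhere. Then $B$ has a continuous,
strictly positive eigenfunctional. For every $F$ as in Theorem \ref{stab}, the
extinction state is locally asymptotically stable if $\br<1$ and unstable if
$\br>1$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The solid hull of a relatively weakly compact subset of $L^1$ is
relatively weakly compact. So $B(U_+)$ is relatively weakly compact. By the
Dunford--Pettis theorem \cite[VI.8]{DuSc}, the weakly compact operators $K_j$
map this set into norm compact sets. Hence $B^2$ is compact, and Theorem
\ref{exist} applies.

(b) $B$ is compact and continuous. If $L$ is a Lipschitz constant of
$h(\xi,\cdot)$ for the sum norm, condition (i) of Theorem \ref{prim} holds
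with $H=L(K_1+K_2)$. Apply Theorems \ref{prim} and \ref{stab}.
\end{proof}

The Lipschitz condition holds for the harmonic mean and for the minimum mating
function, provided that their coefficients are bounded.

\subsection{Extinction above the threshold}

Let $\Omega=(0,1)$ and $h(\xi,x_1,x_2)=16\sqrt{x_1x_2}$. Females disperse
uniformly, $k_1\equiv1/2$. Males drift downstream: $k_2(\xi,\eta)=1/2$ if
$\xi>2\eta$ and $k_2(\xi,\eta)=0$ otherwise. Then
\[
(Bf)(\xi)=8\Big(\|f\|_1\int_0^{\xi/2}f(\eta)\,d\eta\Big)^{1/2}\le8\|f\|_1 .
\]
The kernels are bounded, so the model satisfies all assumptions of
\cite[Sec.8]{Thi13}.

\begin{theorem}
This map has $\br\ge2$, and none of its eigenfunctionals is lower
semicontinuous. There is a continuous map $F:L^1_+\to L^1_+$ with
\[
\|F(f)-Bf\|_1\le8\|f\|_1^{7/6}
\]
for which $0$ is stable and every orbit reaches $0$ in finitely many steps.
\end{theorem}

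\begin{proof}
The function $f(\xi)=2\xi$ satisfies $Bf=2f$, so $\br\ge2$. If $f$ vanishes on
$(0,\rho)$, then $Bf$ vanishes on $(0,2\rho)\cap\Omega$. Hence $B^nf=0$ once
$2^n\rho\ge1$. Every eigenfunctional therefore vanishes on a dense subset of
$L^1_+$ and cannot be lower semicontinuous.

Let $\rho(f)=\min\{1,\|f\|_1^{1/6}\}$ and $F(f)=1_{(\rho(f),1)}\,Bf$. Then $F$
is continuous and satisfies the stated estimate. Since $F(g)\le Bg$ for all
$g$ and $B$ preserves the order, $F^n(f)\le B^{n-1}F(f)$. So $F^n(f)=0$ once
$2^{n-1}\rho(f)\ge1$. For $0<\|f\|_1\le1$ and all other $n$,
\[
\|F^n(f)\|_1\le8^n\|f\|_1\le8\rho(f)^{-3}\|f\|_1=8\|f\|_1^{1/2}.\qedhere
\]
\end{proof}

The approximation in the sense of the order that is used in \cite{JiTh} thus
cannot be replaced by approximation in norm without some further hypothesis,
such as those of Theorem \ref{stab} (b).

\begin{thebibliography}{99}

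\bibitem{AlTo} {\sc Aliprantis, C.D., R. Tourky}, {\em Cones and Duality},
Amer. Math. Soc., Providence 2007

\bibitem{Bon} {\sc Bonsall, F.F.}, Linear operators in complete positive
cones, {\em Proc. London Math. Soc.} {\bf 8} (1958), 53--75

\bibitem{BNS} {\sc Burbanks, A.D., R.D. Nussbaum, C.T. Sparrow}, Extension of
order-preserving maps on a cone, {\em Proc. Roy. Soc. Edinburgh} {\bf 133A}
(2003), 35--59

\bibitem{Dud} {\sc Dudley, R.M.}, Convergence of Baire measures, {\em Studia
Math.} {\bf 27} (1966), 251--268

\bibitem{DuSc} {\sc Dunford, N., J.T. Schwartz}, {\em Linear Operators, Part
I}, Interscience, New York 1958

\bibitem{GKR} {\sc Gale, D., V. Klee, R.T. Rockafellar}, Convex functions on
convex polytopes, {\em Proc. Amer. Math. Soc.} {\bf 19} (1968), 867--873

\bibitem{JiTh} {\sc Jin, W., H.R. Thieme}, An extinction/persistence threshold
for sexually reproducing populations: the cone spectral radius, {\em Discrete
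Contin. Dyn. Syst. B} {\bf 21} (2016), 447--470

\bibitem{KrRu} {\sc Krein, M.G., M.A. Rutman}, Linear operators leaving
invariant a cone in a Banach space, {\em Uspehi Mat. Nauk} {\bf 3} (1948),
3--95

\bibitem{LeNu} {\sc Lemmens, B., R.D. Nussbaum}, Continuity of the cone
spectral radius, {\em Proc. Amer. Math. Soc.} {\bf 141} (2013), 2741--2754

\bibitem{LuZh} {\sc Lu, Y., L. Zhang}, Continuity of the cone spectral radius
in finite dimensions and on Banach lattices, arXiv:2612.41643

\bibitem{MPNu} {\sc Mallet-Paret, J., R.D. Nussbaum}, Eigenvalues for a class
of homogeneous cone maps arising from max-plus operators, {\em Discrete
Contin. Dyn. Syst.} {\bf 8} (2002), 519--562

\bibitem{Nus81} {\sc Nussbaum, R.D.}, Eigenvectors of nonlinear positive
operators and the linear Krein--Rutman theorem, {\em Fixed Point Theory},
Lecture Notes in Math. 886, 309--330, Springer, Berlin 1981

\bibitem{Sam} {\sc Samuelson, P.A.}, Generalizing Fisher's ``reproductive
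value'': nonlinear, homogeneous, biparental systems, {\em Proc. Natl. Acad.
Sci. USA} {\bf 74} (1977), 5772--5775

\bibitem{Thi13} {\sc Thieme, H.R.}, Eigenvectors and eigenfunctionals of
homogeneous order-preserving maps, arXiv:1302.3905

\bibitem{Thi16} {\sc Thieme, H.R.}, Eigenfunctionals of homogeneous
order-preserving maps with applications to sexually reproducing populations,
{\em J. Dynam. Differential Equations} {\bf 28} (2016), 1115--1144

\bibitem{Thi24} {\sc Thieme, H.R.}, {\em Discrete-Time Dynamics of Structured
Populations and Homogeneous Order-Preserving Operators}, Math. Surveys Monogr.
281, Amer. Math. Soc., Providence 2024

\end{thebibliography}
\end{document}
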